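\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\bx}{\boxtimes}
\newcommand{\rd}[1]{{}^*#1}
\newcommand{\Cmod}{\cC\text{-}\mathbf{mod}}
\newcommand{\Cperf}{\cC\text{-}\mathbf{perf}}
\newcommand{\Fun}{\operatorname{Fun}_{\cC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
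\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Fully exact and perfect module categories via adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the finite module categories over a finite braided tensor category $\cC$, with the relative Deligne product. Gainutdinov and Laugwitz characterized the fully exact ones and proved that the fully dualizable ones are precisely the perfect ones. We give short proofs of both theorems over an arbitrary field. They rest on two observations: a module category is exact if and only if every $1$-morphism into it has a right adjoint, and every $1$-morphism $\cC\to\cN\boxtimes_\cC\cM$ factors through the coevaluation of $\cM$.
\end{abstract}

\maketitle

\section{Introduction}

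Duals and adjoints in monoidal $2$-categories are basic input for the construction of topological field theories \cite{Lur,DR}. A natural place to look for non-semisimple examples is the $2$-category $\Cmod$ of finite module categories over a finite braided tensor category $\cC$, which is monoidal under the relative Deligne product $\bx=\boxtimes_\cC$. Its fully dualizable objects were determined by Gainutdinov and Laugwitz \cite{GL}. This paper gives a simpler proof of their theorem, including the characterization of fully exact module categories on which it depends.

\subsection{Fully exact module categories}

A $\cC$-module category $\cN$ is \emph{exact} if $P\lact N$ is projective whenever $P\in\cC$ is projective and $N\in\cN$ \cite{EO}. A product of two exact module categories need not be exact \cite[Sec.\,4.5]{GL}. Following \cite{GL}, we therefore call $\cM$ \emph{fully exact} when $(-)\bx\cM$ takes exact module categories to exact module categories.

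\begin{introtheorem}[{\cite[Thm.\,5.5]{GL}}; see Thm.\,\ref{thm:fex}]\label{intro:fex}
For $\cM$ in $\Cmod$, each of these conditions implies the others:
\begin{enumerate}[(i)]
\item $\cM$ is fully exact;
\item the $\cC$-module $\Fun(\cN,\cM)$ is exact whenever $\cN$ is exact;
\item the $\cC$-module $\Fun(\cM,\cM)$ is exact;
\item the functor $A_\cM\colon\cC\to\Fun(\cM,\cM)$, $X\mapsto X\lact(-)$, sends projectives to projectives.
\end{enumerate}
\end{introtheorem}

\subsection{Perfect module categories and full dualizability}

A module category $\cM$ is \emph{perfect} when $\cM$ and its left dual $\cM^*$ are both fully exact.

\begin{introtheorem}[{\cite[Thm.\,6.25]{GL}}; see Thm.\,\ref{thm:perf}]\label{intro:perf}
The fully dualizable objects of $\Cmod$ are precisely the perfect module categories. The full $2$-subcategory $\Cperf$ on these objects is rigid monoidal.
\end{introtheorem}

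\subsection{Relation to earlier work}

Both theorems depend on two facts: condition (iv) implies full exactness, and duals of exact module categories are exact.

For the first fact, \cite[Secs.\,4.4, 5.1]{GL} describe the projective internal bimodules and deduce from (iv) that $\cM$ is exact. The centralizer $\Fun(\cM,\cM)$ is then a multitensor category. They finish with a result of categorical Morita theory, namely that $\Fun(\cN,\cM)$ is exact over this centralizer when $\cN$ is exact \cite[Prop.\,7.12.14]{EGNO}. We replace all of this by one factorization. Any $1$-morphism $\cC\to\cN\bx\cM$ has the form
\[
\cC\xrightarrow{\ \coev\ }\rd\cM\bx\cM\xrightarrow{\ F\bx\cM\ }\cN\bx\cM .
\]
The first arrow has a right adjoint by (iv), and the second has one if $\cN$ is exact. So the composite has a right adjoint, and this says that $\cN\bx\cM$ is exact.

For the second fact, \cite[Secs.\,4.1, 4.3]{GL} compare left and right modules over braided opposite algebras. They use that projectives and injectives coincide in an exact module category, and that duals of projectives in $\cC$ are projective. We need none of these results: the fact follows because duality exchanges left and right adjoints.

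The remaining ingredients are not new. Prop.\,\ref{prop:exact} recasts arguments of Etingof and Ostrik \cite[Sec.\,3]{EO}, and the construction of duals adapts \cite[Secs.\,2.4, 3.2]{DSS2}. The identification of $A_\cM$ with a coevaluation comes from \cite{GL}, as do the easy implications in Thm.\,\ref{intro:fex} and the way Thm.\,\ref{intro:perf} is deduced from it. Factoring through the coevaluation is a familiar device for smooth dg categories, see \cite[Lem.\,2.8]{TV} and \cite[Cor.\,2.15]{AL}. Finite tensor $2$-categories are studied in the recent preprint \cite{DSZ}. Its full text was not available to us, so the comparison above concerns \cite{GL} only.

\subsection{Summary of content}

Sec.\,\ref{sec:mod} sets up adjoints and duals in $\Cmod$, and Sec.\,\ref{sec:exact} expresses exactness in these terms. The two theorems are proved in Secs.\,\ref{sec:fex} and \ref{sec:perf}. Appendix \ref{app} constructs the duals; it is the only place where we use internal algebras or compute with the braiding. No result of \cite{GL} is used in any proof.

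\subsection{Conventions}

The ground field $\Bbbk$ is arbitrary, and categories and functors are $\Bbbk$-linear. We fix a finite abelian rigid monoidal category $\cC$ with braiding $\psi_{X,Y}\colon X\otimes Y\to Y\otimes X$. Its unit $\one$ need not be simple. A \emph{$\cC$-module} is a finite abelian left $\cC$-module category whose action is right exact in each variable. Each functor $X\lact(-)$ is exact, since the duals of $X$ provide adjoints on both sides. We suppress associators and unitors, and write $F\bx\cM$ for $F\bx\id_\cM$.

\section{Module categories, adjoints, and duals}\label{sec:mod}

This section recalls the structure of $\Cmod$, with the same choices of braiding as in \cite{GL}.

\subsection{The monoidal 2-category of module categories}\label{sec:Cmod}

The $1$-morphisms of $\Cmod$ are the \emph{right exact} module functors $F$, with structure isomorphisms $s_X\colon F(X\lact N)\to X\lact F(N)$. The $2$-morphisms are the module transformations. Each Hom category $\Fun(\cN,\cM)$ is itself a $\cC$-module, where $X\lact F$ is the functor $X\lact F(-)$ with structure isomorphisms
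\begin{equation}\label{eq:action}
X\lact F(Y\lact N)\xrightarrow{\ X\lact s_Y\ }X\lact Y\lact F(N)\xrightarrow{\ \psi_{X,Y}\ }Y\lact X\lact F(N).
\end{equation}
The \emph{centralizer functor} is $A_\cM(X)=X\lact\id_\cM$. Evaluation at $\one$ is an equivalence of $\cC$-modules $\Fun(\cC,\cM)\simeq\cM$, with inverse $M\mapsto(-)\lact M$.

A $\cC$-module $\cN$ becomes a bimodule by setting $N\ract X=X\lact N$. The two constraints
\[
(N\ract X)\ract Y\to N\ract(X\otimes Y),\qquad (X\lact N)\ract Y\to X\lact(N\ract Y)
\]
are both $\psi_{Y,X}\lact N$. For $\cN=\cC$, the maps $\psi_{X,Y}\colon Y\ract X\to Y\otimes X$ identify the result with the regular bimodule. The relative Deligne product of these bimodules is the standard monoidal structure $\bx$ of $\Cmod$, with unit $\cC$, see \cite{Gre} and \cite[Sec.\,3]{DN}.

\subsection{Adjoints}

An adjoint of a $1$-morphism always means an adjoint in $\Cmod$. In particular, it has to be right exact.

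\begin{lemma}\label{lem:adj}
A $1$-morphism $F$ has a left adjoint if it is an exact functor. It has a right adjoint if and only if it preserves projectives.
\end{lemma}

\begin{proof}
A left (right) exact functor between finite categories has an ordinary left (right) adjoint \cite[Cor.\,1.9]{DSS1}. As $\cC$ is rigid, an ordinary adjoint of a module functor is a module functor, with unit and counit module transformations \cite[Sec.\,2.1]{DSS1}. So the only question is whether the adjoint is right exact. A left adjoint always is. The right adjoint $R$ is exact if and only if $\Hom(Q,R(-))\cong\Hom(F(Q),-)$ is exact for every projective $Q$, that is, if and only if every such $F(Q)$ is projective.
\end{proof}

The class of $1$-morphisms with a right adjoint is closed under composition. It is also closed under $(-)\bx\cM$, because pseudofunctors preserve adjunctions.

\subsection{Dual module categories}\label{sec:duals}

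A \emph{right dual} of $\cM$ is a $\cC$-module $\rd\cM$ with $1$-morphisms $\ev\colon\cM\bx\rd\cM\to\cC$ and $\coev\colon\cC\to\rd\cM\bx\cM$ such that
\begin{equation}\label{eq:zigzag}
(\ev\bx\cM)\circ(\cM\bx\coev)\cong\id_\cM,\qquad
(\rd\cM\bx\ev)\circ(\coev\bx\rd\cM)\cong\id_{\rd\cM}.
\end{equation}
A \emph{left dual} $\cM^*$ is a $\cC$-module that has $\cM$ as a right dual. The following statement does not involve exact module categories and is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:duals}
Every $\cC$-module has a left and a right dual. There are equivalences of $\cC$-modules $\theta\colon\rd\cN\bx\cM\to\Fun(\cN,\cM)$, and $\theta\circ\coev\cong A_\cM$ when $\cN=\cM$.
\end{proposition}

As in any monoidal $2$-category, \eqref{eq:zigzag} yields equivalences of categories
\begin{equation}\label{eq:represent}
\Fun(\cL,\rd\cN)\simeq\Fun(\cN\bx\cL,\cC),\qquad
\Fun(\cL,\cN^*)\simeq\Fun(\cL\bx\cN,\cC),
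\end{equation}
natural in $\cL$. Up to equivalence, duals are unique, they reverse the order of products, and the two duality operations are inverse to each other.

By \eqref{eq:represent} and the bicategorical Yoneda lemma \cite[Ch.\,8]{JY}, both operations extend to pseudofunctors $G\mapsto\rd G$ and $G\mapsto G^*$. These reverse $1$-morphisms and keep the direction of $2$-morphisms. The case $\cL=\cC$ of \eqref{eq:represent} says that every $1$-morphism $\cC\to\rd\cN$ is isomorphic to $\rd G$ for some $G\colon\cN\to\cC$, and likewise for $\cN^*$.

\section{Exact module categories}\label{sec:exact}

In this section, we restate exactness as a property of $1$-morphisms and deduce that it passes to duals. Note first that $\cC$ is an exact $\cC$-module, since $\Hom(P\otimes X,-)\cong\Hom(P,(-)\otimes X^*)$ is exact for projective $P$.

\begin{proposition}\label{prop:exact}
For a $\cC$-module $\cN$, the following are equivalent:
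\begin{enumerate}[(a)]
\item $\cN$ is exact;
\item every $1$-morphism with target $\cN$ has a right adjoint;
\item every $1$-morphism $\cC\to\cN$ has a right adjoint.
\end{enumerate}
When they hold, every $1$-morphism with source $\cN$ has a left adjoint.
\end{proposition}

\begin{proof}
We use Lem.\,\ref{lem:adj} throughout. Fix an epimorphism $P\to\one$ with $P$ projective. Then any object $L$ of any $\cC$-module is a quotient of $P\lact L$.

Assume (a), and let $F\colon\cL\to\cN$. A projective $Q\in\cL$ is a direct summand of $P\lact Q$. Hence $F(Q)$ is a direct summand of the projective object $P\lact F(Q)$, which gives (b). Condition (c) is a special case of (b). It says that $(-)\lact N$ preserves projectives for each $N\in\cN$, which is (a).

Now let $\cN$ be exact, let $G\colon\cN\to\cL$, and let $i$ be a monomorphism in $\cN$. The monomorphism $P\lact i$ splits, as its cokernel $P\lact\operatorname{coker}i$ is projective. So $P\lact G(i)\cong G(P\lact i)$ is a monomorphism, and $P\lact\ker G(i)=0$. The quotient $\ker G(i)$ of this object vanishes too. Thus the right exact functor $G$ is exact.
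\end{proof}

\begin{corollary}\label{cor:dual-exact}
If $\cN$ is exact, then so are $\rd\cN$ and $\cN^*$.
\end{corollary}

\begin{proof}
Write a given $1$-morphism $\cC\to\rd\cN$ as $\rd G$, with $G\colon\cN\to\cC$. By Prop.\,\ref{prop:exact}, $G$ has a left adjoint $H$. The pseudofunctor $\rd(-)$ takes the unit $\id\to G\circ H$ and the counit $H\circ G\to\id$ to the unit $\id\to\rd H\circ\rd G$ and counit $\rd G\circ\rd H\to\id$ of an adjunction. So $\rd H$ is right adjoint to $\rd G$, and $\rd\cN$ satisfies (c). The same argument applies with $(-)^*$ in place of $\rd(-)$.
\end{proof}

\section{Fully exact module categories}\label{sec:fex}

We now prove Thm.\,\ref{intro:fex}, adding one condition that closes the cycle of implications.

\begin{theorem}\label{thm:fex}
For a $\cC$-module $\cM$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\cN\bx\cM$ is exact whenever $\cN$ is exact;
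\item $\Fun(\cN,\cM)$ is exact whenever $\cN$ is exact;
\item $\Fun(\cM,\cM)$ is exact;
\item $A_\cM$ preserves projectives;
\item $\cM$ has a right dual whose coevaluation has a right adjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). We have $\Fun(\cN,\cM)\simeq\rd\cN\bx\cM$ by Prop.\,\ref{prop:duals}, and $\rd\cN$ is exact by Cor.\,\ref{cor:dual-exact}.

(ii)$\Rightarrow$(iii). The case $\cN=\cC$ shows that $\cM$ is exact. We may therefore take $\cN=\cM$.

(iii)$\Rightarrow$(iv). This holds because $A_\cM(P)=P\lact\id_\cM$.

(iv)$\Rightarrow$(v). By Prop.\,\ref{prop:duals}, $\coev$ preserves projectives. Now apply Lem.\,\ref{lem:adj}.

(v)$\Rightarrow$(i). Let $\cN$ be exact and let $T\colon\cC\to\cN\bx\cM$ be any $1$-morphism. Set
\[
F=(\cN\bx\ev)\circ(T\bx\rd\cM)\colon\ \rd\cM\longrightarrow\cN .
\]
The interchange isomorphism and \eqref{eq:zigzag} give
\[
(F\bx\cM)\circ\coev\;\cong\;(\cN\bx\ev\bx\cM)\circ(\cN\bx\cM\bx\coev)\circ T\;\cong\;T .
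\]
By Prop.\,\ref{prop:exact}(b), $F$ has a right adjoint, and hence so does $F\bx\cM$. By assumption $\coev$ has one as well. Therefore $T$ has a right adjoint, and $\cN\bx\cM$ is exact by Prop.\,\ref{prop:exact}(c).
\end{proof}

\section{Perfect module categories}\label{sec:perf}

This section proves Thm.\,\ref{intro:perf}. We use the following notion of full dualizability from \cite[Sec.\,6.4]{GL}.

\begin{definition}
Call a monoidal $2$-category \emph{rigid} when each object has duals on both sides and each $1$-morphism has adjoints on both sides. A $\cC$-module is \emph{fully dualizable} when it belongs to some rigid monoidal $2$-subcategory of $\Cmod$, which need not be full.
\end{definition}

\begin{theorem}\label{thm:perf}
For a $\cC$-module $\cM$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\cM$ is fully dualizable;
\item $\cM$ has duals whose coevaluations $\cC\to\rd\cM\bx\cM$ and $\cC\to\cM\bx\cM^*$ have right adjoints;
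\item $\cM$ is perfect;
\item $\cN\bx\cM$ and $\cM\bx\cN$ are exact whenever $\cN$ is exact.
\end{enumerate}
The full $2$-subcategory $\Cperf$ on these objects is rigid monoidal.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Duals and adjoints in a monoidal $2$-subcategory remain duals and adjoints in $\Cmod$.

(ii)$\Rightarrow$(iii). Condition (ii) is Thm.\,\ref{thm:fex}(v) for $\cM$ and for $\cM^*$.

(iii)$\Rightarrow$(iv). Let $\cN$ be exact. By Cor.\,\ref{cor:dual-exact}, so is $\cN^*$. Hence $\cN\bx\cM$ and $\cN^*\bx\cM^*$ are exact. By the same corollary, so is $\rd(\cN^*\bx\cM^*)\simeq\cM\bx\cN$.

(iv)$\Rightarrow$(i). Let $\mathbf{D}$ be the full $2$-subcategory on the objects satisfying (iv). It contains $\cC$, and it is closed under $\bx$ by associativity. If $\cM\in\mathbf{D}$ and $\cN$ is exact, then
\[
\cN\bx\cM^*\simeq(\cM\bx\rd\cN)^*\qquad\text{and}\qquad \cM^*\bx\cN\simeq(\rd\cN\bx\cM)^*
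\]
are exact by Cor.\,\ref{cor:dual-exact}. So $\cM^*\in\mathbf{D}$, and exchanging left and right duals gives $\rd\cM\in\mathbf{D}$. Finally, the case $\cN=\cC$ of (iv) shows that the objects of $\mathbf{D}$ are exact. By Prop.\,\ref{prop:exact}, every $1$-morphism between them has both adjoints. As $\mathbf{D}$ is full, it contains these adjoints and all duality data, so it is rigid. This proves (i) and the last assertion.
\end{proof}

\begin{remark}
Since $\Cperf$ is closed under both duals, its objects are also the dualizable objects of the monoidal $2$-category of fully exact $\cC$-modules. This is the form in which perfectness is defined in \cite[Sec.\,6.4]{GL}.
\end{remark}

\appendix

\section{Construction of dual module categories}\label{app}

For algebras $A,B$ in $\cC$, write $\cC_A$, ${}_A\cC$ and ${}_A\cC_B$ for the finite categories of right modules, left modules and bimodules in $\cC$. We use three standard results. They hold over any field and involve neither the braiding nor exact module categories.

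\begin{enumerate}[label=(R\arabic*)]
\item Every $\cC$-module is equivalent to some $\cC_A$ \cite[Thm.\,2.18]{DSS1}.
\item The functor ${}_A\cC_B\to\Fun(\cC_A,\cC_B)$, $W\mapsto(-)\otimes_AW$, is an equivalence of categories. Its inverse sends $F$ to $F(A)$ with left action $F(m)\circ s_A^{-1}$, where $m$ is the product of $A$. See \cite[Prop.\,7.11.1]{EGNO} and \cite[Prop.\,2.4.10]{DSS2}.
\item The functor ${}_A\cC\times\cC_B\to{}_A\cC_B$, $(V,W)\mapsto V\otimes W$, with the identity balancing, induces an equivalence ${}_A\cC\boxtimes_\cC\cC_B\simeq{}_A\cC_B$ \cite[Thm.\,3.3]{DSS1}. Here $\cC$ acts on ${}_A\cC$ by tensoring on the right.
\end{enumerate}

\begin{proof}[Proof of Prop.\,\ref{prop:duals}]
\emph{Step 1: the tensor--Hom adjunction.} By the universal property of $\bx$, a $1$-morphism $\cN\bx\cL\to\cM$ amounts to a functor $T\colon\cN\times\cL\to\cM$, right exact in each variable, with natural isomorphisms
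\[
s_X\colon T(X\lact N,L)\to X\lact T(N,L),\qquad \beta_X\colon T(X\lact N,L)\to T(N,X\lact L).
\]
Here $s$ makes each $T(-,L)$ a module functor, and the balancing $\beta$ satisfies:
\begin{enumerate}[(a)]
\item $\beta_Y$ is a module transformation $T(-,L)\circ A_\cN(Y)\to T(-,Y\lact L)$;
\item $\beta_{X\otimes Y}\circ T(\psi_{Y,X}\lact N,L)=\beta_X\circ\beta_Y$.
\end{enumerate}
We rewrite these conditions in terms of $t_X=s_X\circ\beta_X^{-1}$. Naturality of $s$ gives
\[
u:=s_{X\otimes Y}\circ T(\psi_{Y,X}\lact N,L)=\psi_{Y,X}\circ(Y\lact s_X)\circ s_Y .
\]
By \eqref{eq:action}, this says that $s_Y$ is a module transformation $T(-,L)\circ A_\cN(Y)\to Y\lact T(-,L)$. So (a) holds if and only if $t_Y\colon T(-,Y\lact L)\to Y\lact T(-,L)$ is a module transformation, that is,
\[
(X\lact t_Y)\circ s_X=\psi_{Y,X}\circ(Y\lact s_X)\circ t_Y .
\]
Given this identity, the two sides of (b) equal $t_{X\otimes Y}^{-1}\circ u$ and $((X\lact t_Y)\circ t_X)^{-1}\circ u$. So (b) holds if and only if $t$ makes $L\mapsto T(-,L)$ a module functor. A natural transformation respects $s$ and $\beta$ if and only if it respects $s$ and $t$, and cokernels in $\Fun(\cN,\cM)$ are computed pointwise. We obtain an equivalence, natural in $\cL$,
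\begin{equation}\label{eq:curry}
\Fun(\cN\bx\cL,\cM)\simeq\Fun(\cL,\Fun(\cN,\cM)).
\end{equation}

\emph{Step 2: the equivalence $\theta$.} Put $\rd\cN=\Fun(\cN,\cC)$, and let $\ev\colon\cN\bx\rd\cN\to\cC$ correspond to $\id_{\rd\cN}$ under \eqref{eq:curry}. Thus $\ev(N\bx f)=f(N)$, with $\beta=s$. Let $\theta\colon\rd\cN\bx\cM\to\Fun(\cN,\cM)$ be the $1$-morphism corresponding to $\ev\bx\cM$, so that
\[
\theta(f\bx M)=f(-)\lact M .
\]
The balancing of $\theta$ moves $X$ from $f$ to $N$ by $\beta^{-1}$, out of $\ev$ by $s$, and across the unitor $\cC\bx\cM\to\cM$ by $\psi$. The first two maps cancel, which leaves $\psi_{X,f(N)}\lact M$.

As for $\cC$ in Sec.\,\ref{sec:Cmod}, the maps $\psi_{X,f(-)}$ identify the right action on $\rd\cN$ with the pointwise action $f\mapsto f(-)\otimes X$. For the latter action, the balancing of $\theta$ is the identity. By (R1) we may take $\cN=\cC_A$ and $\cM=\cC_B$. Then (R2) identifies the underlying functor of $\theta$ with the equivalence in (R3). Hence $\theta$ is an equivalence of $\cC$-modules.

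\emph{Step 3: right duals.} By Steps 1 and 2, the functor
\begin{equation}\label{eq:mate}
\Fun(\cL,\rd\cN\bx\cM)\to\Fun(\cN\bx\cL,\cM),\qquad T\mapsto(\ev\bx\cM)\circ(\cN\bx T),
\end{equation}
is an equivalence for all $\cL$ and $\cM$. Take $\cL=\cC$ and $\cM=\cN$, and let $\coev$ be a preimage of $\id_\cN$. This gives the first isomorphism in \eqref{eq:zigzag}. It also gives $\theta(\coev(\one))\cong\id_\cN$, so $\theta\circ\coev\cong A_\cN$. For $Z=(\rd\cN\bx\ev)\circ(\coev\bx\rd\cN)$, the interchange isomorphism yields
\[
\ev\circ(\cN\bx Z)\;\cong\;\ev\circ\Big(\big((\ev\bx\cN)\circ(\cN\bx\coev)\big)\bx\rd\cN\Big)\;\cong\;\ev .
\]
So $Z$ and $\id_{\rd\cN}$ have isomorphic images under \eqref{eq:mate}, with $\cL=\rd\cN$ and $\cM=\cC$. This gives the second isomorphism in \eqref{eq:zigzag}.

\emph{Step 4: left duals.} It remains to show that each $\cC_A$ is a right dual. Let $A'$ be the object $A$ with product $m\circ(\psi_{A,A})^{-1}$. Sending a right module $(V,a)$ to $(V,a\circ(\psi_{V,A})^{-1})$ is an isomorphism of categories $\cC_A\to{}_{A'}\cC$. By (R2) and \eqref{eq:action}, the $\cC$-module $\rd(\cC_{A'})$ is equivalent to ${}_{A'}\cC$ with the action
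\[
X\lact(V,b)=\big(X\otimes V,\ (X\otimes b)\circ((\psi_{X,A})^{-1}\otimes V)\big).
\]
The hexagon identity for $\psi_{X\otimes V,A}$ shows that our isomorphism commutes with the two actions. Hence $\cC_A\simeq\rd(\cC_{A'})$, and $\cC_{A'}$ is a left dual of $\cC_A$.
\end{proof}

\end{document}
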